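\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\title{Exact growth of spacelike entire self-shrinking graphs\\ and a counterexample to rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact exponential growth rates of the mean curvature and of the $w$-function on every non-linear spacelike entire self-shrinking graph through the origin of $\R^{m+n}_n$. We then prove that such graphs exist when $m$ and $n$ are large. Together these results give the optimal form of a growth theorem of Qiu and Sun and disprove their rigidity conjecture.
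\end{abstract}

\section{Introduction}

Let $\R^{m+n}_n$ denote $\R^{m+n}$ with the metric $\sum_{i\le m}dx_i^2-\sum_{\alpha>m}dx_\alpha^2$, and write $\|a\|=|\langle a,a\rangle|^{1/2}$. A spacelike submanifold $X:M^m\to\R^{m+n}_n$ is a \emph{self-shrinker} if its mean curvature vector satisfies
\[
H=-\tfrac12X^N .
\]
We put $z=\langle X,X\rangle$ and $D_R=M\cap\{z\le R^2\}$. For a graph over $\R^m$ with induced metric $g_{ij}$, the $w$-function is $w=(\det g_{ij})^{-1/2}$.

Entire spacelike maximal graphs are planes, by Calabi \cite{Cal}, Cheng--Yau \cite{CY} and, in higher codimension, Ishihara \cite{Ish} and Jost--Xin \cite{JX}. For self-shrinkers the situation is less rigid. Complete ones are planes (Chen--Qiu \cite{CQ}). So are Lagrangian ones whose potential is defined on all of $\R^m$ (Ding--Xin \cite{DX}, after \cite{CCY,HW}). There are non-flat entire graphs \cite{Hal,HOW}, but those examples miss the origin $o$.

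For entire graphs through $o$, rigidity has been proved under growth assumptions by Ding--Wang \cite{DW}, Liu--Xin \cite{LX} and Qiu--Sun \cite{QS}. The main theorem of \cite{QS} states that a non-linear one satisfies
\begin{equation}\label{QS}
\limsup_{R\to\infty}\frac{R^2}{\log\int_{D_R}\|H\|^4e^{-z/4}}\le4\sqrt m .
\end{equation}
Qiu and Sun also proved linearity when $\limsup \log w/z<\frac14$. They conjectured that $\limsup\log w/z\le\frac14$ is enough \cite[Conjecture 1]{QS}.

Our first result replaces \eqref{QS} by an equality and shows that the hypothesis of the conjecture always holds.

\begin{thm}\label{A}
Let $M^m\subset\R^{m+n}_n$ be a spacelike entire self-shrinking graph with $o\in M$. Then
\begin{equation}\label{upper}
\|H\|^2\le C_m(1+z)^3e^{z/2},\qquad w\le C(1+z)^{m+4}e^{z/4},
\end{equation}
where $C_m$ depends only on $m$ and $C$ depends on $M$. If $M$ is not a linear subspace, then for large $R$
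\begin{equation}\label{two}
C^{-1}R^{-4m-4}e^{R^2/2}\le\int_{D_R}\|H\|^4e^{-z/4}\le CR^6e^{R^2/2},
\end{equation}
and
\begin{equation}\label{exact}
\lim_{R\to\infty}\frac{R^2}{\log\int_{D_R}\|H\|^4e^{-z/4}}=2,\qquad
\limsup_{z\to\infty}\frac{\log\|H\|}{z}=\limsup_{z\to\infty}\frac{\log w}{z}=\frac14 .
\end{equation}
\end{thm}

The conjecture is therefore equivalent to the assertion that \eqref{QS} is vacuous. Our second result shows that it is not.

\begin{thm}\label{B}
There is $m_0$ such that, for all $m,n\ge m_0$, the space $\R^{m+n}_n$ contains a smooth spacelike entire self-shrinking graph over $\R^m$ which passes through the origin and is not a linear subspace.
\end{thm}

\begin{rem}
For $m=n$ the examples are Lagrangian. Their potential is defined on a proper convex subdomain of $\R^m$, so there is no conflict with \cite{DX}. Our proof gives no explicit value of $m_0$.
\end{rem}

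The construction starts from the product of three non-flat self-shrinking curves with $\R^d$, which misses the origin. This product has an unstable mode, which takes both signs on the boundary of the domain of the potential. We trim the domain slightly where the mode is negative, outside a ball of radius about $\sqrt d$ in $\R^d$. When $d$ is large, the effect is amplified towards the centre of the ball and pushes the graph across the origin.

Section 2 collects preliminaries, and Section 3 proves Theorem \ref{A}. Section 4 introduces the model solution and the domains, and Section 5 studies nearby solutions. Theorem \ref{B} is proved in Section 6. Section 7 draws the consequences for rigidity.

\section{Preliminaries}

Let $M=\{(x,u(x)):x\in\R^m\}$ be a spacelike entire graph through $o$. By \cite[Section 3]{QS}, the function $z$ is nonnegative and proper, and
\begin{equation}\label{basic}
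|x|\le C(1+z),\qquad |X^T|\le Cw(1+z),\qquad w\,d\mathrm{vol}=dx .
\end{equation}
Let $B$ be the second fundamental form, $A^H$ the shape operator in the direction $H$, and $\Delta_V=e^{z/4}\operatorname{div}(e^{-z/4}\nabla\,\cdot)$. On a self-shrinker we have (see \cite[Proposition 3.1]{LX} and \cite[Sections 4, 5]{QS})
\begin{gather}
\nabla z=2X^T,\quad |\nabla z|^2=4z+16\|H\|^2,\quad \Delta_Vz=2m-z,\quad \nabla\|H\|^2=-A^H(X^T),\label{id1}\\
\Delta_V\|H\|^2=\|H\|^2+2|A^H|^2+2\|\nabla H\|^2,\qquad \Delta_V\log w\ge\|B\|^2/w^2.\label{id2}
\end{gather}

Our examples come from the Monge--Amp\`ere equation studied in \cite{CCY,HW,DX}.

\begin{lem}\label{lag}
Let $u$ be smooth on a convex open set $\Omega\subset\R^m$, with $D^2u>0$ and
\begin{equation}\label{MA}
\log\det D^2u=p\cdot Du-2u,\qquad p\in\Omega .
\end{equation}
Then $X=2^{-1/2}(p+Du,\,Du-p)$ is a spacelike self-shrinker in $\R^{2m}_m$. It is an entire graph if the graph of $Du$ is closed in $\R^{2m}$. Moreover $2\Delta_V=L:=u^{ij}\partial_{ij}-p\cdot D$, and $Lp_i=-p_i$, $Lu_i=-u_i$.
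\end{lem}

\begin{proof}
The induced metric is $2u_{ij}dp_idp_j$ and $z=2p\cdot Du$. Hence $e^{-z/4}d\mathrm{vol}$ is a constant multiple of $e^{-u}dp$. The matrix $e^{-u}u^{ij}=e^{u-p\cdot Du}\operatorname{cof}(D^2u)_{ij}$ has divergence $-e^{-u}p_j$, so $2\Delta_V=L$. Clearly $Lp_i=-p_i$, and differentiating \eqref{MA} gives $Lu_i=-u_i$. Thus $\Delta_VX=-X/2$, which is the self-shrinker equation.

By monotonicity of $Du$, the local diffeomorphism $p\mapsto p+Du$ is injective. Its image is closed when the graph of $Du$ is closed, and is then all of $\R^m$.
\end{proof}

Equation \eqref{MA} says that $Du$ transports $e^{-u}$ to $e^{-u^*}$, where $u^*$ is the Legendre transform. It is thus the Euler--Lagrange equation of the functional volume product of \cite{AKM}. We use the following special case of the theorems of McCann \cite{Mc} and Figalli--Jhaveri \cite{FJ}.

\begin{thm}\label{OT}
Let two measures of equal finite mass on convex open sets $\Omega,\Omega'\subset\R^m$ have densities bounded away from $0$ and $\infty$ on bounded subsets of these sets. Then there is a convex function $u$ on $\Omega$, unique up to a constant, whose gradient pushes the first measure to the second. It is strictly convex and $C^{1,\alpha}$ near each point, and $Du:\Omega\to\Omega'$ is a homeomorphism.
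\end{thm}

We also use Caffarelli's interior $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates for strictly convex solutions of Monge--Amp\`ere equations; see \cite[Chapter 4]{Fig}.

\section{Growth estimates and proof of Theorem \ref{A}}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Step 1: the upper bound for $H$.} We use the cutoff method of \cite{CY}. The new point is that, by \eqref{id1}, the first derivative test determines an eigenvalue of $A^H$.

Let $P=\|H\|^2$, $S\ge1$ and $\zeta(z)=z/2-4m\log(S-z)$. Suppose that $Pe^{-\zeta}$ has a positive maximum on $\{z<S\}$. At that point $X^T\ne0$ and $-A^H(X^T)=2\zeta'PX^T$. Since $-\operatorname{tr}A^H=P$,
\[
|A^H|^2\ge P^2\big(4\zeta'^2+\tfrac1m(2\zeta'-1)^2\big).
\]
Kato's inequality and \eqref{id2} give $\Delta_V\log P\ge2|A^H|^2/P-\frac12|\nabla\log P|^2$. In the inequality $\Delta_V(\log P-\zeta)\le0$ the terms $8\zeta'^2P$ cancel, and we are left with
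\[
\frac{64m}{(S-z)^2}P=\Big(\tfrac2m(2\zeta'-1)^2-16\zeta''\Big)P\le(2\zeta'^2+4\zeta'')z+2m\zeta' .
\]
So $P\le C_mS^3$ at the maximum point, and $Pe^{-z/2}(S-z)^{4m}\le C_mS^{4m+3}$ on $\{z<S\}$. Taking $S=2z+1$ at a given point proves the first bound in \eqref{upper}.

\emph{Step 2: the upper bound for $w$.} As in Yau \cite{Yau}, a locally Lipschitz function $v\ge0$ with $\Delta_Vv\ge0$ is constant if
\begin{equation}\label{liou}
\int_Mv^2|\nabla z|^2e^{-z/4}<\infty .
\end{equation}
Indeed, for a linear cutoff $\eta$ of $z/S$ we have $\int\eta^2|\nabla v|^2e^{-z/4}\le4\int v^2|\nabla\eta|^2e^{-z/4}\to0$.

Now let $\zeta=z/4+(m+4)\log(1+z)+C$, with $C$ so large that $v=(\log w-\zeta)_+$ vanishes on $\{z\le2m\}$. Since $\zeta$ is concave and increasing, $\Delta_V\zeta\le0$ on $\{z\ge2m\}$, so $\Delta_Vv\ge0$. Also $v^2/w\le e^{-\zeta}$. By Step 1 and \eqref{basic}, the integral in \eqref{liou} is at most $C\int(1+|x|)^{-m-1}dx$. Hence $v=0$.

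\emph{Step 3: the flux.} By \eqref{basic} and \eqref{id1},
\[
\mathcal I(S):=e^{-S/4}\int_{\{z=S\}}|\nabla z|=\int_{\{z\le S\}}(2m-z)e^{-z/4}
\]
has a finite limit as $S\to\infty$. Suppose that the limit is zero. Then $\mathcal I(S)=\int_{\{z>S\}}(z-2m)e^{-z/4}\le Ce^{-S/8}$. By Step 2 and the co-area formula, $v=\log w$ satisfies \eqref{liou}. So $w$ is constant, $B=0$, and $M$ is linear.

\emph{Step 4: the lower bounds.} Let $M$ be non-linear and put $\Sigma_S=\{S-1\le z\le S\}$. The co-area formula and Step 3 give $\int_{\Sigma_S}|\nabla z|^2\asymp e^{S/4}$ for large $S$. Using \eqref{basic} and $2\|H\|\le|X^T|$, we get
\[
\int_{\Sigma_S}\|H\|^2\asymp e^{S/4},\qquad \int_{\Sigma_S}\|H\|\le CS^{m+1}.
\]
H\"older's inequality and Step 1 now yield
\[
C^{-1}S^{-2m-2}e^{3S/4}\le\int_{\Sigma_S}\|H\|^4\le CS^3e^{3S/4},\qquad \max_{\Sigma_S}\|H\|\ge C^{-1}S^{-m-1}e^{S/4}.
\]
Since $\|H\|\le Cw(1+z)$, these bounds and \eqref{upper} imply \eqref{two} and \eqref{exact}.
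\end{proof}

\section{The model solution and the domains}

In Sections 4--6 the letters $x,y,u$ take new meanings. We write $C$ and $\kappa$ for large and small positive constants.

\subsection{The curve}

Let $k(\theta)$ solve $k''=k+1/k$ with $k(0)=k_0>0$ and $k'(0)=0$. Then $k$ is even and $k\ge k_0\cosh\theta$. Put
\[
x(\theta)=e^{-\theta}(k+k'),\qquad y(\theta)=e^{\theta}(k'-k)=-x(-\theta),
\]
so that $x'=e^{-\theta}/k$ and $y'=e^\theta/k$. The map $\theta\mapsto x$ is a diffeomorphism onto an interval $I=(-\infty,F)$ with $0<F<\infty$. We have $k\asymp e^{|\theta|}$, and $F-x\asymp e^{-2\theta}$, $y\asymp\theta$ as $\theta\to+\infty$.

Define $U$ on $I$ by $U=xy/2-\theta$. Then $U'=y>-F$ and $U''=e^{2\theta}$, so $U$ solves \eqref{MA}. This is the curve of \cite{Hal,HOW} in null coordinates. It satisfies $U^*(y)=U(-y)$ and $U'(0)<0$. The function $U(x)+Fx$ is increasing and bounded on $I$. Finally,
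\[
L_1:=\frac1{U''}\partial_x^2-x\partial_x=k^2\partial_\theta^2,\qquad e^{-U}dx=\mathrm{const}\cdot k^{-2}d\theta .
\]

The Sturm--Liouville problem $-k^2Y''=\lambda Y$, $Y'(\pm\infty)=0$, has discrete spectrum $0=\lambda_0<\lambda_1<\cdots$. Indeed, its form domain embeds compactly in $L^2(k^{-2}d\theta)$. Let $Y_i$ be eigenfunctions, orthonormal for $e^{-U}dx$. Then $Y_i$ has $i$ zeros and parity $(-1)^i$.

The formula $Y_i'=\lambda_i\int_\theta^\infty Y_ik^{-2}$ gives $|Y_i|\le C(1+\lambda_i)^2$ and $|Y_i'|\le C_ik^{-2}$. It also allows us to assume that $Y_1'\asymp k^{-2}$. It follows that
\begin{equation}\label{Ybd}
|\partial_xY_i|\le C_i,\qquad|\partial_xY_i|^2+|\partial_x^2Y_i|\le C_iU'',\qquad|\partial_xY_i|\le C_iU''\min(1,F-x).
\end{equation}
Bessel's inequality gives $\sum_{i\ge1}(Y_i(\theta)-Y_i(0))^2/\lambda_i\le C|\theta|$, and integration gives $\sum_{i\ge1}1/\lambda_i<\infty$.

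\begin{lem}
For small $k_0$ we have $1<\lambda_1<2<\lambda_2$.
\end{lem}

\begin{proof}
For $i\ge1$, the function $\phi=kY_i'$ tends to zero at both ends and solves
\begin{equation}\label{phi}
k^2(\phi''-\phi)+\phi=(2-\lambda_i)\phi .
\end{equation}
The maximum principle gives $\lambda_1>1$. For $i=2$ we have $\phi(0)=0$. The function $k'$ solves \eqref{phi} with $2$ in place of $\lambda_i$, and is positive and unbounded on $(0,\infty)$. Sturm comparison gives $\lambda_2>2$.

Use $\varsigma=\int_0^\theta d\theta/k$ as a test function. Then $1/\lambda_1$ is at least the mean of $\varsigma^2$ for the measure $k^{-1}d\varsigma$. Since $(\log k)_{\varsigma\varsigma}=1+k^2$, we have $k_0/k\le e^{-\varsigma^2/2}$, and $k_0/k\to e^{-\varsigma^2/2}$ as $k_0\to0$. So this mean tends to $1$.
\end{proof}

Fix such a $k_0$, and put $\nu=2-\lambda_1\in(0,1)$ and $\phi=kY_1'$. Thus $\phi\asymp1/k$ and $|\phi'|\le C/k$.

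\subsection{The domains}

Let $m=d+3$ and $p=(x,x')\in\R^3\times\R^d$. We write
\[
r=|x'|,\quad r_0=\sqrt{d-1},\quad t=r-r_0,\quad x_0=x_1+x_2+x_3,\quad\one=(1,1,1),\quad Jp=(-x,x').
\]
A function is \emph{invariant} if it is unchanged by permutations of the $x_j$ and by $O(d)$. We then regard it as a function of $(x,t)$. With $\theta_j=\theta(x_j)$, the model solution and its unstable mode are
\[
u_0=\sum_jU(x_j)+\frac{r^2}2\quad\text{on }\Omega_0=I^3\times\R^d,\qquad E=\sum_jY_1(\theta_j).
\]
The involution $T_0=JDu_0$ reverses the signs of the $\theta_j$ and fixes $t$. Let $d\mathfrak m=e^{-\sum U(x_j)}dx$, and let $d\mathfrak s$ be the surface measure on $\partial I^3$ with the same density.

For $t\ge0$, the Hermite function
\[
g(t)=\int_0^\infty(1-e^{-\tau^2-2t\tau})\tau^{-1-\nu/2}d\tau
\]
satisfies $g''-2tg'+\nu g=0$, $g>0$, $g'>0$, and $g\sim Ct^{\nu/2}$ at infinity. The next lemma is the reason for using three curves.

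\begin{lem}\label{sign}
For large $R_0$,
\[
\int_0^\infty g(t)e^{-t^2}\int_{\partial I^3}(t-|x_0+R_0|)_+\,E\,d\mathfrak s\,dt<0 .
\]
\end{lem}

\begin{proof}
Let $j(x_0)$ be the density of the push-forward of $E\,d\mathfrak s$ by $x_0$. Since $U+Fx$ is bounded, $|j|\le C(1+|x_0|)e^{Fx_0}$.

On the face $x_1=F$, a level set of $x_0$ is a segment of length comparable to $|x_0|$ when $x_0\to-\infty$. On most of it both $x_2$ and $x_3$ are very negative, so $E$ is close to $Y_1(\infty)-2Y_1(\infty)<0$. Hence $j\sim-\kappa|x_0|e^{Fx_0}$ as $x_0\to-\infty$. Divide the integral by $R_0e^{-FR_0}$ and apply dominated convergence.
\end{proof}

Fix such an $R_0$. For $0<c\le1$ define
\[
\Psi=e^{x_0}+x_0+R_0+\max(|x_0+R_0|,t),\qquad\Omega_c=\{p:\ x_j+c\Psi<F,\ j=1,2,3\}.
\]
The function $\Psi$ is convex, and $0<\Psi\le C+t_+$ on $\Omega_0$. So $\Omega_c$ is a convex subset of $\Omega_0$.

\begin{lem}\label{closed}
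If $c>0$, $u$ is convex and $C^1$ on $\Omega_c$, and $Du(\Omega_c)=J\Omega_c$, then the graph of $Du$ is closed.
\end{lem}

\begin{proof}
Otherwise it has a limit point $(\bar p,\bar q)$ with $\bar p\in\partial\Omega_c$. Let $\mathbf n$ be a subgradient at $\bar p$ of an active constraint $x_j+c\Psi$. Its first three components are positive, their sum exceeds $1$, and its $\R^d$-component has length at most $1$.

Translation by $J\mathbf n$ therefore strictly decreases every $x_i$, as well as $x_0+t$, and so does not increase $\Psi$. Thus $J\bar q+J\mathbf n\in\Omega_c$, and $\bar q+\mathbf n=Du(p)$ for some $p\in\Omega_c$. But then $(Du(p)-\bar q)\cdot(p-\bar p)=\mathbf n\cdot(p-\bar p)<0$, which contradicts monotonicity.
\end{proof}

\section{Solutions near the model}

Let $c,s\in[0,1]$ and $\beta\in\R$, and write $\varphi=u-u_0$. A \emph{solution of type $(c,s,\beta)$} is a smooth invariant function $u$ on $\Omega_c$, with $D^2u>0$, such that:
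\begin{itemize}
\item $T=JDu$ is an involution of $\Omega_c$, and $u+u\circ T=p\cdot Du$;
\item $T$ preserves the measure $e^{-u_0-s\varphi-\beta E}dp$.
\end{itemize}
Put
\begin{equation}\label{breg}
\cB=u_0+u_0\circ T-p\cdot Du=-\varphi-\varphi\circ T .
\end{equation}
At $p$, this is the remainder in the first-order Taylor expansion of $u_0$ at $T_0p$, evaluated at $Tp$. In particular $\cB\ge0$. The Jacobian equation reads
\begin{equation}\label{eq}
\log\det D^2u=p\cdot Du-2(u_0+s\varphi)+(1-s)\cB+\beta(E\circ T-E).
\end{equation}
For $s=1$ and $\beta=0$ this is \eqref{MA}. The parameters $s$ and $\beta$ are needed only for the fixed point argument. In this section $d$ is large, and constants do not depend on $d$.

Fix a smooth convex function $b_1$ with $b_1(t)=1$ for $t\le0$ and $b_1(t)=t$ for $t\ge2$. Given $\delta\ge c$ with $\delta>0$, put $b=C\delta b_1(t)$, where $C$ is chosen so that $b>c\Psi$ on $\Omega_0$. Let $\xi=x+b\one$. Points with $\xi\in\bar I^3$ lie in $\Omega_c$.

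\begin{lem}\label{bar}
There is a compact box $K\subset I^3\times\R$ with the following property. If $u$ is a solution of type $(c,s,\beta)$ and $\sup_K|\varphi|+|\beta|+c\le\delta$, with $\delta$ small, then
\begin{align}
u(x,t)&\le u_0(\xi,t)+C\delta\Big(1+t^4+\sum|\theta(\xi_j)|\Big)&&\text{if }\xi\in I^3,\label{up}\\
\varphi&\ge-C\delta(1+t^4)\Big(1+\sum|\theta_j|\Big)&&\text{on }\Omega_c.\label{low}
\end{align}
\end{lem}

\begin{proof}
Choose a smooth $\chi\ge0$ on $I$, equal to $2-e^{-\theta}$ for $\theta\ge1$ and to $-\theta-e^\theta$ for $\theta\le-1$. Then $L_1\chi+2\chi\le C-\kappa k$ and $|\chi_x|\le Ck$. Let $\gamma=\gamma_0(r-R_1)$, where $R_1$ is large and $\gamma_0$ is a fixed smooth convex function on $(-\infty,0)$, zero on $(-\infty,-1]$ and equal to $1/|\cdot|$ near $0$. Put
\[
\omega=1+t^4+\sum\chi(\xi_j),\qquad \mu=\sup_{\xi\in\bar I^3,\ r<R_1}\frac{u-u_0(\xi,t)-\gamma}{\omega}.
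\]
The numerator is bounded above, because $u_{x_j}>-F$ and $U+Fx$ is bounded. So if $\mu>0$, the function $\bar u=u_0(\xi,t)+\gamma+\mu\omega$ touches $u$ from above. It cannot do so at $\xi_j=F$, where $U'=+\infty$. Nor can it do so at $r=0$, where $\bar u_r<0$.

At the touching point let $y_0=\sum u_{x_j}>-3F$, $k_j=k(\theta(\xi_j))$ and $\tau=r-r_0^2/r=t(1+r_0/r)$. We have
\[
u_{x_j}=U'(\xi_j)+\mu\chi_x(\xi_j),\qquad u_r=r+4\mu t^3+\gamma'+b'y_0,
\]
and $\log\det D^2u=\log\det D^2_{x,t}u+r_0^2\log(u_r/r)$. Apply Hadamard's inequality to $D^2_{x,t}u\le D^2_{x,t}\bar u$ in the basis $\partial_{x_j}$, $\partial_t-b'\sum\partial_{x_j}$. Concavity of the logarithm then gives
\[
\log\det D^2u\le\sum\Big(\log U''+\mu\frac{\chi_{xx}}{U''}\Big)(\xi_j)+12\mu t^2+\log(1+\gamma'')+b''(y_0)_++\frac{r_0^2}r(u_r-r).
\]
On the other hand $u_0(x,t)\le u_0(\xi,t)+3Fb$, so \eqref{eq} gives $\log\det D^2u\ge p\cdot Du-2\bar u-6Fb-C\delta$. Subtracting, and using the equation for $U$,
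\begin{align*}
0\le{}&\mu\Big[\sum(L_1\chi+2\chi)(\xi_j)+2+12t^2+2t^4-4\tau t^3\Big]+\big[\log(1+\gamma'')-\tau\gamma'+2\gamma\big]\\
&+b''(y_0)_++(b-\tau b')y_0+6Fb+C\delta .
\end{align*}
The second bracket is bounded above and vanishes for $r\le R_1-1$. So it is at most $\delta|t|$ when $R_1$ is large. Also
\[
\tau t^3\ge t^4,\qquad-C\delta(1+|t|)\le b-\tau b'\le C\delta,\qquad(y_0)_+\le C(1+\mu)\sum k_j .
\]
With $\Xi=\sum k_j+t^4$ we obtain $0\le\mu(C-\kappa\Xi)+C\delta(1+\mu)\Xi$.

Hence either $\mu\le C\delta$ or $\Xi\le C$. In the second case the touching point lies in a fixed box $K$, and then $\mu\le\varphi+3Fb\le C\delta$. Letting $R_1\to\infty$ proves \eqref{up}.

Since $u^*=u\circ J$, we have $u(p)+u(\tilde p)\ge p\cdot J\tilde p$ for $p,\tilde p\in\Omega_c$. Take $\tilde p=T_0p-(b\one,0)$ and apply \eqref{up} at $\tilde p$. This gives \eqref{low}.
\end{proof}

Enlarge $K$ so that its interior contains $(0,0)$ and the minimum point of $\sum U(x_j)+t^2/2$. If $v$ is convex and invariant on $\Omega_c$, and $\sup_K|v-u_0|$ is small, then convexity gives
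\begin{equation}\label{coer}
v-r_0t-r_0^2/2\ge\kappa(|x|+|t|)-C .
\end{equation}

For $l\in\mathbb N^3$ put $Y_l=\prod Y_{l_j}(\theta_j)$ and $\Lambda_l=\sum\lambda_{l_j}$. Call $l$ \emph{odd} if $\sum l_j$ is odd. An odd $l$ has $\Lambda_l>2$ unless it is a permutation of $(1,0,0)$. Let $\cL$ be the sum of $\partial_t^2-2t\partial_t$ and the operators $L_1$ in the three variables $x_j$.

\begin{prop}\label{lin}
Consider a sequence of solutions with $d\to\infty$ and $0<\delta:=\sup_K|\varphi|+|\beta|+c\to0$. Along a subsequence, $(s,\beta/\delta,c/\delta)\to(\hat s,\hat\beta,\hat c)$ and $\varphi/\delta\to\psi$ in $C^2_{\rm loc}(I^3\times\R)$. Moreover
\[
\sup_K|\psi|+|\hat\beta|+\hat c=1,\qquad\psi\circ T_0=-\psi,\qquad(\cL+2\hat s)\psi=-2\hat\beta E .
\]
For odd $l$, the function $\psi_l(t)=\int\psi Y_l\,d\mathfrak m$ has polynomial growth and satisfies
\begin{equation}\label{modes}
\psi_l''-2t\psi_l'+(2\hat s-\Lambda_l)\psi_l=-2\hat\beta\int EY_l\,d\mathfrak m-2\hat c\,\Psi_l(t),\qquad\Psi_l=\int_{\partial I^3}\Psi Y_l\,d\mathfrak s .
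\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{bar}, $\varphi=O(\delta)$ locally. By convexity, $D\varphi\to0$ locally uniformly. Equation \eqref{eq} can be written as
\[
\log\frac{\det D^2_{x,t}u}{\prod U''(x_j)}=x\cdot D_x\varphi+r\varphi_t-r_0^2\log(1+\varphi_t/r)-2s\varphi+(1-s)\cB+\beta(E\circ T-E).
\]
On compact sets the right side is a smooth function of $(x,t,\varphi,D\varphi)$, uniformly in $d$, and $\cB=O(|D\varphi|^2)$. Caffarelli's estimates bound $\varphi$ in $C^{2,\alpha}_{\rm loc}$. The linear Schauder estimates then bound $\varphi/\delta$ in $C^{2,\alpha}_{\rm loc}$. This gives the limit $\psi$ and its equation, and \eqref{breg} gives $\psi\circ T_0=-\psi$. Lemma \ref{bar} gives $|\psi|\le C(1+t^4)(1+\sum|\theta_j|)$.

It remains to prove \eqref{modes}. In the variables $(x,t)$, the map $T$ preserves $\rho\,dx\,dt$, where
\[
\rho=e^{-s\varphi-\beta E}\rho_0,\qquad\rho_0=e^{-u_0+r_0^2/2}(r/r_0)^{d-1}\ \longrightarrow\ \rho_\infty=e^{-\sum U(x_j)-t^2}.
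\]
By \eqref{coer}, both $\rho$ and $\rho_0$ are at most $Ce^{-\kappa(|x|+|t|)}$. We have $\int\cB\rho=-2\int\varphi\rho$ and $\int\psi\rho_\infty=0$. So \eqref{low} and Fatou's lemma give
\begin{equation}\label{Bsmall}
\int_{\Omega_c}\cB\rho=o(\delta).
\end{equation}

Let $Z=Y_l\eta(t)$ with $l$ odd and $\eta\in C_c^\infty(\R)$. Put $\Gamma(f,h)=\sum f_{x_j}h_{x_j}/U''(x_j)+f_th_t$. By \eqref{Ybd}, the Hessians of $Z$ and $Z^2$ are bounded by $CD^2u_0$. Since $Z\circ T_0=-Z$, Taylor's formula at $T_0p$ gives
\begin{equation}\label{tay}
Z\circ T+Z=-\Gamma(Z,\varphi)+O(\cB),\qquad(Z\circ T+Z)^2\le C\cB .
\end{equation}
Split $\Omega_c\cap\{t\in\operatorname{supp}\eta\}$ into $\Omega'=\{\max x_j<F-C_\eta\delta\}$ and the remaining layer $\mathcal A$. Here $C_\eta$ is chosen so that $C_\eta\delta\ge2b$ on $\operatorname{supp}\eta$. Then $\int_{\mathcal A}(\rho+\rho_0)=O(\delta)$, and Lemma \ref{bar} gives $|\varphi|\le C\delta(1+\sum|\theta_j|)$ on $\overline{\Omega'}$.

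Integrate $Z\circ T+Z$ against $\rho$, and use \eqref{Bsmall}. Use the second part of \eqref{tay} on $\mathcal A$ and the first part elsewhere. This gives
\begin{equation}\label{weak}
2\int_{\Omega_c}Z\rho=-\int_{\Omega'}\Gamma(Z,\varphi)\rho+o(\delta).
\end{equation}
On the right, write $\Gamma(Z,\varphi)\rho=\Gamma(Z,\tilde\varphi)e^{-\beta E}\rho_0$ with $\tilde\varphi=\int_0^\varphi e^{-s\tau}d\tau$, and integrate by parts. The boundary term is $O(\delta^2|\log\delta|)$ by \eqref{Ybd}. Since $|\tilde\varphi|\rho_0\le C|\varphi|(\rho+\rho_0)$, dominated convergence shows that the right side of \eqref{weak} is $\delta\int\psi\,\cL Z\,\rho_\infty+o(\delta)$.

For the left side, we first claim that $\int_{\mathcal A}|\rho-\rho_0|=o(\delta)$. The layer is a union of segments parallel to $\one$, of length $O(\delta)$, which start on $\partial\Omega'$. The integral of $|\rho-\rho_0|$ over their starting points is $O(\delta|\log\delta|)$. The integral of its variation along them is at most
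\[
C\int_{\mathcal A}(1+|D_xu|+|D_xu_0|)\rho+C\int_{\mathcal A}|D_xu_0|\rho_0=O(\sqrt\delta).
\]
Here we used Cauchy--Schwarz, $\int|D_xu|^2\rho=\int|x|^2\rho\le C$, and $|D_xu_0|\le C(1+\sum|\theta_j|)$. This proves the claim. As $\int_{\Omega_0}Z\rho_0=0$, we conclude that
\begin{align*}
\frac1\delta\int_{\Omega_c}Z\rho&=\frac1\delta\int_{\Omega'}Z(\rho-\rho_0)-\frac1\delta\int_{\Omega_0\setminus\Omega_c}Z\rho_0+o(1)\\
&\longrightarrow-\int Z(\hat s\psi+\hat\beta E)\rho_\infty-\hat c\int\eta\Psi_le^{-t^2}dt .
\end{align*}
So the limit of \eqref{weak} is the weak form of \eqref{modes}.
\end{proof}

\begin{lem}\label{ode}
In Proposition \ref{lin} the following hold.
\begin{enumerate}
\item[(a)] If $\hat c=0$, then $\psi=AE$ for a constant $A$ with $(\lambda_1-2\hat s)A=2\hat\beta$.
\item[(b)] If $\hat s=1$, $\hat\beta=0$ and $\hat c>0$, then $\psi_{x_1}\to+\infty$ as $t\to-\infty$, locally uniformly in $x$.
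\end{enumerate}
\end{lem}

\begin{proof}
(a) The operator $-\partial_t^2+2t\partial_t$ has spectrum $\{0,2,4,\dots\}$ in $L^2(e^{-t^2}dt)$. Expand \eqref{modes} in Hermite polynomials. All $\psi_l$ with $\Lambda_l>2$ vanish, and the other three are constant. They are equal by invariance.

(b) Let $l=(1,0,0)$ and $f=\psi_l+2\hat c\Psi_l(0)/\nu$. Then $f''-2tf'+\nu f=-2\hat c(\Psi_l(t)-\Psi_l(0))$, and the right side vanishes for $t\le0$. By polynomial growth, $f(t)=Ag(-t)$ for $t\le0$. Multiply the equation by $ge^{-t^2}$ and integrate over $(0,\infty)$:
\[
2Ag(0)g'(0)=-2\hat c\int_0^\infty ge^{-t^2}\big(\Psi_l(t)-\Psi_l(0)\big)dt .
\]
For $t\ge0$ we have $\Psi(x,t)-\Psi(x,0)=(t-|x_0+R_0|)_+$. So Lemma \ref{sign} and symmetry give $A>0$.

For odd $l$ with $\Lambda_l>2$ we have $|\Psi_l|\le C\Lambda_l^6(1+t_+)$. Comparison with a multiple of $b_1+C$ gives $|\psi_l|\le C\Lambda_l^6$ for $t\le0$. The coefficients of a function in $C_c^\infty(I^3)$ decay faster than any power of $\Lambda_l$, and $\sum_{l\ne0}\Lambda_l^{-3}<\infty$. So these modes together stay bounded, as distributions in $x$, for $t\le0$.

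It follows that, as $t_0\to-\infty$, the functions $|t_0|^{-\nu/2}\psi(x,t+e^{2\tau}t_0)$ converge as distributions in $(x,t,\tau)$ to a positive multiple of $e^{\nu\tau}E$. They all solve the parabolic equation $\partial_\tau=\cL+2$, so they converge locally smoothly. Since $E_{x_1}>0$, (b) follows.
\end{proof}

Define $\pi(f)=\int_KfE\,dx\,dt\big/\int_KE^2\,dx\,dt$.

\begin{cor}\label{apriori}
There are positive constants $\delta_0,\epsilon_0,C_*,d_0$ with the following property. Let $d\ge d_0$ and $|a|,c\le\delta_0$. Let $u$ be a solution of type $(c,s,a-s\pi(\varphi))$ with $\sup_K|\varphi|\le2\delta_0$. Then
\[
\sup_K|\varphi|\le C_*(|a|+c),\qquad\text{and}\qquad\pi(\varphi)/a>1\quad\text{if }c<\epsilon_0|a| .
\]
\end{cor}

\begin{proof}
If either assertion fails, we get a sequence as in Proposition \ref{lin} with $\hat c=0$. Let $\hat a=\lim a/\delta$. By Lemma \ref{ode}(a), $\psi=AE$ and $\hat\beta=\hat a-\hat sA$, so $\lambda_1A=2\hat a$. The normalization of $\psi$ forces $\hat a\ne0$, so the first assertion does not fail. Moreover $\pi(\varphi)/a\to2/\lambda_1>1$, so neither does the second.
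\end{proof}

\section{Proof of Theorem \ref{B}}

\subsection{Crossing the origin}

The model has $\partial_{x_1}u_0(0)<0$. We show that the growth in Lemma \ref{ode}(b) continues to $r=0$, well outside the linear regime, and reverses this sign.

\begin{prop}\label{cross}
Let $C_1>0$. If $c>0$ is small enough and $d\ge e^{1/c}$, then every solution of type $(c,1,0)$ with $\sup_K|\varphi|\le C_1c$ satisfies $u_{x_1}(0)>0$.
\end{prop}

\begin{proof}
Suppose that $u_{x_1}(0)\le0$ along a sequence with $c\to0$. By Proposition \ref{lin} and Lemma \ref{ode}(b), we may assume that $\varphi/c\to\psi$ in $C^2_{\rm loc}$, where $\psi_{x_1}\to+\infty$ as $t\to-\infty$. We shall fix large numbers $N$ and $S$, and always assume that $c$ is small in terms of them. Constants do not depend on $N$, $S$ or $c$. Gradients refer to the metric $u_{ij}$, and $L$ is the operator of Lemma \ref{lag}.

\emph{Step 1: a proper function.} Put
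\[
y_j=u_{x_j},\quad\bar r=u_r,\quad\bar t=\bar r-r_0,\quad\sigma=t+\bar t,\quad\eta=t-\bar t,\quad\ell=\sum_j(2F-x_j+y_j)>0 .
\]
Since $x_j<F$ and $y_j>-F$, we have $x\cdot y\le F\ell$. Adding \eqref{coer} at $p$ and at $Tp$ gives $x\cdot y+t\bar t\ge\kappa(|t|+|\bar t|)-C$. So for a large constant $C_0\ge2$,
\[
Q:=t\bar t+2F\ell+C_0\ge\max\{2,\ |t\bar t|,\ F\ell,\ \kappa(|t|+|\bar t|)\}.
\]
By Lemma \ref{closed}, $Q$ is proper on $\Omega_c$.

Let $P=r\bar r-r_0^2$ and $q=-P/(r\bar r)$. For $r>0$ we have $Lr=qr$, $L\bar r=q\bar r$ and $\langle\nabla r,\nabla\bar r\rangle=1$. Also $r\bar t+\bar rt=P+t\bar t$. Hence
\[
L(t\bar t)=2-\frac{P(P+t\bar t)}{r\bar r}\le2-t\bar t .
\]
Indeed, if $t\bar t\ge0$ then $P(P+t\bar t)\ge\frac12(r\bar t+\bar rt)^2\ge2r\bar rt\bar t$. If $t\bar t<0$ then $P(P+t\bar t)\ge t\bar tP_+\ge r\bar rt\bar t$. As $L\ell=6F-\ell$, it follows that
\begin{equation}\label{LQ}
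LQ\le C-Q .
\end{equation}

\emph{Step 2: the barrier.} Fix a smooth concave function $\Theta$ which is the identity on $[0,1]$ and constant on $[2,\infty)$. With $\sigma_-=\max(-\sigma,0)$, put
\[
f_1=(1+\sigma_-^2/S^2)^{\nu/24},\qquad f_0=c^{-2}\Theta(c^2f_1),\qquad f=f_0+\sigma_-^2/4 .
\]
For large $S$, the function $f(\sigma)$ is convex and $C^1$. Moreover $|f_0'|\le1$ and $(1+|\sigma|)|f_0'|\le\nu f_0/6$. Since $d\ge e^{1/c}$, the support of $f_0'$ lies in $\{|\sigma|=o(r_0)\}$.

For $\theta\in\R$ let $h_\theta=\frac12(e^{-\theta}y_1-e^\theta x_1)$. Along the curve of Section 4.1, $h_\theta$ has minimum $-k(\theta)$. Hence
\begin{equation}\label{supp}
h_\theta+k(\theta)\ge\tfrac12e^{-\theta}\varphi_{x_1}.
\end{equation}
Also $h_\theta+k\ge k-F\cosh\theta$, which tends to zero as $|\theta|\to\infty$. With $\epsilon=Nc$, define on $\Omega_c\times\R$
\[
\Phi=h_\theta+k(\theta)-\alpha\,\phi(\theta)+\lambda,\qquad\alpha=\epsilon f(\sigma)-\lambda Q .
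\]
We claim that $\Phi\ge0$ for $\lambda=\epsilon$.

Suppose not, and let $\lambda=\sup(\epsilon f\phi-h_\theta-k)/(1+Q\phi)>\epsilon$. The function $f(\sigma)$ is bounded on $\Omega_c$ and $Q$ is proper, so the supremum is attained. Thus $\Phi\ge0$, with a zero at some point $(p,\theta)$. For $\sigma<0$ we have
\begin{equation}\label{alpha}
\alpha=\epsilon(f_0+\eta^2/4-2F\ell-C_0)-(\lambda-\epsilon)Q .
\end{equation}
So $\Phi$ decreases linearly in $r$ from $r=0$, and the zero has $r>0$.

\emph{Step 3: locating the zero.} Replace $f$ by its tangent line at this point. This keeps the zero a minimum and makes $\Phi$ smooth. There $L\Phi-2k|\nabla\Phi_\theta|+k^2\Phi_{\theta\theta}\ge0$, because the Hessian on $\Omega_c\times\R$ is nonnegative. Using $\Phi=0$, $Lh_\theta=-h_\theta$, $k''=k+1/k$ and \eqref{phi}, this becomes
\begin{equation}\label{touch}
\phi\,(L+\nu)\alpha+\lambda(k^2-1)\le2k\,(1-|\nabla\Phi_\theta|).
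\end{equation}
Let $G=\lambda Q$ if $\sigma\ge0$, and $G=(\lambda-\epsilon)Q+\epsilon(f_0+\eta^2+\ell)$ if $\sigma<0$. We claim that
\begin{equation}\label{claims}
(L+\nu)\alpha\ge\kappa G-C\lambda,\qquad\alpha_r\alpha_{\bar r}\ge-C\lambda G,
\end{equation}
where $r,\bar r,x,y$ are treated as independent variables in the second inequality. For $\sigma\ge0$ we have $f'=0$, and both follow from Step 1 and $\nu<1$.

Let $\sigma<0$. Then $q>0$ and
\[
f'L\sigma-L(t\bar t)=q\big(f_0'(r+\bar r)+\eta^2/2\big)-2 .
\]
The first term on the right is negative only if $f_0'\ne0$ and $\eta^2\le4r_0$. In that case $r$ and $\bar r$ are $r_0(1+o(1))$, and $-P\le r_0|\sigma|+\eta^2/4$. So $q(r+\bar r)\le3(1+|\sigma|)$, and the term is at least $-\nu f_0/2$. Together with \eqref{LQ} and \eqref{alpha}, this gives the first inequality in \eqref{claims}. The second follows from
\[
4\alpha_r\alpha_{\bar r}=\big((\lambda-\epsilon)\sigma-2\epsilon f_0'\big)^2-\lambda^2\eta^2\ge4(\lambda-\epsilon)^2t\bar t-2\lambda\epsilon\eta^2-4\lambda\epsilon f_0 .
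\]

Any function $\mathcal F(p,Du)$ satisfies $|\nabla\mathcal F|^2\ge4\,\partial_p\mathcal F\cdot\partial_{Du}\mathcal F$. Therefore
\begin{align*}
|\nabla\Phi_\theta|^2&\ge(e^\theta+4F\lambda\phi')(e^{-\theta}-4F\lambda\phi')-32F^2\lambda^2\phi'^2+4\phi'^2\alpha_r\alpha_{\bar r}\\
&\ge1-C\lambda-Ck^{-2}(\lambda^2+\lambda G).
\end{align*}
So $1-|\nabla\Phi_\theta|\le C\lambda+Ck^{-1}\sqrt{\lambda^2+\lambda G}$. Inserting this and \eqref{claims} in \eqref{touch}, we get
\[
\frac{\kappa G}{\lambda k}+k^2\le Ck+C\sqrt{G/\lambda}.
\]
By Young's inequality, $k\le C$ and $G\le C\lambda$. If $\sigma\ge0$ or $\lambda\ge2\epsilon$, this bounds $Q$. Otherwise it bounds $f_0+\eta^2+\ell$. In all cases
\[
|\theta|\le C,\qquad\ell\le C,\qquad-CS\le t,\bar t\le C .
\]

\emph{Step 4: conclusion.} Suppose that the claim of Step 2 fails along a subsequence. We may assume that the zeros converge in the variables $(x,t,y,\bar t,\theta)$. The limit is monotonically related to the graph of the maximal monotone map $(x,t)\mapsto(U'(x_1),U'(x_2),U'(x_3),t)$, so it lies on that graph. Hence $\eta\to0$. As $\ell\le C$, the limit of $x$ lies in a fixed compact set $K_0\subset I^3$.

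By \eqref{supp} and $\Phi=0$,
\[
\tfrac12e^{-\theta}\varphi_{x_1}\le\epsilon\big((f-Q)\phi-1\big)\le Nc\big((f_0+\eta^2/4-2)\phi-1\big).
\]
Divide by $c$ and pass to the limit. If the limit point has $t\ge-S/2$, then $f_1\le2$ there, and $\psi_{x_1}\le-N/C$. If it has $t<-S/2$, then $\psi_{x_1}\le CN$. The first case is impossible for large $N$, because $\psi_{x_1}$ is bounded below on $K_0\times(-\infty,C]$. Once $N$ is fixed, the second is impossible for large $S$. This proves the claim.

Finally take $\lambda=\epsilon$, $p=0$ and $\theta=0$. There $\eta=0$ and $f_0\ge c^{-2}$. Also $\ell\le6F$, since $y_1=y_2=y_3\le0$. So
\[
0\le\Phi\le k_0+Nc-Nc(c^{-2}-C)\phi(0),
\]
which is false for small $c$.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem \ref{B}]
Decrease $\delta_0$ in Corollary \ref{apriori}, if necessary, so that \eqref{coer} holds when $\sup_K|v-u_0|\le2\delta_0$. Put $C_1=C_*(1+1/\epsilon_0)$. Choose $a_0,c_0\in(0,\delta_0]$ such that
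\[
C_*(a_0+c_0)<\delta_0,\qquad c_0<\epsilon_0a_0,
\]
and such that Proposition \ref{cross} applies with $c=c_0$. Fix any $d\ge\max(d_0,e^{1/c_0})$. Constants may now depend on $d$.

\emph{Step 1: the convex set.} There are $\varrho\in(0,1)$ and $C_2$ such that $B_\varrho(0)\subset\Omega_{c_0}$ and the following holds. Every convex invariant $v$ on $\Omega_c$, $c\le c_0$, which satisfies the first of the conditions
\begin{equation}\label{Kset}
|v-u_0|\le2\delta_0\ \text{ on }K,\qquad v\ge\kappa|p|-C_2,\qquad v\le C_2\ \text{ on }B_\varrho(0)
\end{equation}
also satisfies the other two. This follows from \eqref{coer}, and from the fact that $0$ is interior to the convex hull of $K$ in $\R^m$.

Let $\mathcal K$ be the closed convex set of invariant $v\in L^1_{\rm loc}(\Omega_0)$ which satisfy \eqref{Kset} and $v\le Ae^{A|p|}$. The large constant $A$ is chosen below, and other constants do not depend on it.

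\emph{Step 2: the map.} Let $(v,a,c)\in\mathcal K\times[-a_0,a_0]\times[0,c_0]$, and put $\beta=a-\pi(v-u_0)$. By Theorem \ref{OT} there is a convex $u$ on $\Omega_c$ whose gradient pushes $e^{-v-\beta E}dp|_{\Omega_c}$ to its image under $J$. By uniqueness, $u$ is invariant and $u^*\circ J-u$ is constant. We normalize $u$ so that $u^*\circ J=u$. Then $T=JDu$ is an involution and $u+u\circ T=p\cdot Du$.

Let $\varphi=u-u_0$. Let $s\in[0,1]$ be a fixed continuous function of $\sup_K|\varphi|$, equal to $1$ on $[0,\delta_0]$ and to $0$ on $[2\delta_0,\infty)$. Define
\[
v^\sharp=u_0+s\varphi\,1_{\Omega_c},\qquad a^\sharp=\big[2a-\pi(\varphi)\big]_{[-a_0,a_0]},\qquad c^\sharp=\big[c-u_{x_1}(0)\big]_{[0,c_0]},
\]
where the brackets denote the nearest point of the interval.

Suppose that $B_\varepsilon(p)\subset\Omega_c$ with $\varepsilon\le1$. By monotonicity, $|Du|\ge|Du(p)|/2$ on a sector of this ball of fixed aperture. The target measure has exponential tails, so comparing masses gives
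\begin{equation}\label{grad}
|Du(p)|\le C\Big(1+|\log\varepsilon|+\sup_{B_\varepsilon(p)}v_+\Big).
\end{equation}
Apply this at $\tau p$, $0\le\tau<1$, with $\varepsilon=(1-\tau)\varrho/A$, and integrate in $\tau$:
\[
u(p)\le u(0)+C|p|(1+\log A)+Ce^{A|p|}.
\]
If $s>0$, then $u(0)\le C_2$ by Step 1. So $u\le Ae^{A|p|}$ once $A$ is large. Hence $v^\sharp\in\mathcal K$.

By \eqref{grad}, the potentials $u-u(0)$ are locally uniformly Lipschitz. Together with uniqueness in Theorem \ref{OT}, this shows that they depend continuously on $(v,a,c)$, locally uniformly. So do their gradients, by convexity, and so does $u(0)$, since $u(0)+u(T0)=0$. Thus the map $(v,a,c)\mapsto(v^\sharp,a^\sharp,c^\sharp)$ is continuous and has precompact image. By the Schauder--Tychonoff theorem it has a fixed point.

\emph{Step 3: the fixed point.} There $v=u_0+s\varphi$ on $\Omega_c$. By interior regularity and bootstrapping, $u$ is a solution of type $(c,s,a-s\pi(\varphi))$.

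Suppose that $s=0$, so that $v=u_0$. The potentials associated with $(u_0,\tau a,\tau c)$, $0\le\tau\le1$, are solutions of type $(\tau c,0,\tau a)$. They form a continuous path starting at $u_0$. By Corollary \ref{apriori}, $\sup_K|\varphi|$ never reaches $\delta_0$ along this path. This forces $s=1$, a contradiction.

Hence $s>0$ and $\sup_K|\varphi|<2\delta_0$. Corollary \ref{apriori} gives $\sup_K|\varphi|<\delta_0$, so $s=1$. It also shows that $a^\sharp\ne a$ when $a=\pm a_0$. Thus $a=\pi(\varphi)$ and $\beta=0$, so $u$ solves \eqref{MA}. Applying the corollary once more gives $\epsilon_0|a|\le c$, and hence $\sup_K|\varphi|\le C_1c$.

If $c=0$, Lemma \ref{bar} applies with arbitrarily small $\delta$, so $u=u_0$. Then $u_{x_1}(0)<0$ and $c^\sharp>0$. If $c=c_0$, Proposition \ref{cross} gives $u_{x_1}(0)>0$ and $c^\sharp<c_0$. Both contradict $c^\sharp=c$. So $0<c<c_0$ and $u_{x_1}(0)=0$. By invariance, $Du(0)=0$.

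By Lemmas \ref{lag} and \ref{closed}, $u$ defines a spacelike entire self-shrinking graph in $\R^{2m}_m$ through the origin. It is not linear, because $\Omega_c\ne\R^m$. This works for every large $m=d+3$. The remaining pairs $(m,n)$ are obtained by taking products with Euclidean spaces and adding timelike directions to the ambient space.
\end{proof}

\section{Consequences for rigidity}

\begin{cor}
A spacelike entire self-shrinking graph $M^m$ through the origin is a linear subspace if
\[
\liminf_{R\to\infty}R^{4m+4}e^{-R^2/2}\int_{D_R}\|H\|^4e^{-z/4}=0 .
\]
For $m,n\ge m_0$, the exponent $R^2/2$ cannot be replaced by $\alpha R^2$ with any $\alpha>\frac12$.
\end{cor}

\begin{proof}
The first statement is the lower bound in \eqref{two}. The second is the upper bound in \eqref{two}, applied to the graphs of Theorem \ref{B}.
\end{proof}

\begin{cor}
Conjecture 1 of \cite{QS} is false. For $m,n\ge m_0$ there is a smooth non-linear map $u:\R^m\to\R^n$, with $u(0)=0$ and $g_{ij}=\delta_{ij}-\sum_\alpha u^\alpha_iu^\alpha_j>0$, such that
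\[
g^{ij}u^\alpha_{ij}=\tfrac12(x\cdot Du^\alpha-u^\alpha),\qquad\liminf_{|x|\to\infty}\frac{\log\det(g_{ij})}{|x|^2-|u|^2}=-\frac12 .
\]
\end{cor}

\begin{proof}
Take a graph from Theorem \ref{B}, and use \eqref{exact} together with $\log\det(g_{ij})=-2\log w$.
\end{proof}

\begin{rem}
Thus the strict inequality in the rigidity criterion $\limsup\log w/z<\frac14$ of \cite{QS} cannot be relaxed in general. We have not determined the least dimension or the least codimension in which Theorem \ref{B} holds.
\end{rem}

\end{document}
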